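\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\uR}{\underline{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{The Calabi flow with bounded Sobolev constant:\\
a short proof of the theorems of Chen and He}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
The Calabi flow $\p_t\omega=\ddb R$, where $R$ is the scalar curvature, was introduced in \cite{Ca82} as a way to find constant scalar curvature K\"ahler (cscK) metrics, and more generally extremal metrics, in a given class. On Riemann surfaces it always converges \cite{Chr}. In any dimension it can be continued while the curvature stays bounded \cite{CH08}, so one wants to know what happens when the curvature blows up. Chen and He \cite{CH} answered this under a bound on the Sobolev constant. We give a short proof of both of their main theorems. The first is

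\begin{theo}\label{T1}
Let $g(t)$, $0\le t<T\le\infty$, be a Calabi flow on a compact K\"ahler manifold $(M,J)$. Assume that the Sobolev constants are bounded and that the curvature is not. Then there are $x_i\in M$ and $t_i\to T$, with $Q_i=|Rm|(x_i,t_i)\to\infty$, such that
\[
(M,\,x_i,\,Q_i\,g(t_i+t/Q_i^2),\,J)
\]
converges locally smoothly to a complete Calabi flow $(M_\infty,x_\infty,g_\infty(t),J_\infty)$, $-\infty<t\le0$. If $M$ is a surface, then $g_\infty(t)$ does not depend on $t$, and it is a scalar flat, asymptotically locally Euclidean (ALE) K\"ahler metric with $\int|Rm|^2<\infty$.
\end{theo}

The limit is called a \emph{maximal bubble}. The second theorem concerns the blow-up $M$ of $\mathbb{CP}^2$ at the three coordinate points, with its action of the torus $T^2$. Let $H$ be the class of a line and $E_1,E_2,E_3$ the exceptional classes.

\begin{theo}\label{T2}
Let $0<x<3/2$, and let $\omega_0\in 3H-x(E_1+E_2+E_3)$ be a $T^2$-invariant K\"ahler metric with
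\begin{equation}\label{energy}
\int_M R^2\,dg_0<32\pi^2\Big(6+\frac{(3-x)^2}{3-x^2}\Big).
\end{equation}
Then the Calabi flow from $\omega_0$ is defined on $[0,\infty)$, its curvature is uniformly bounded, and as $t\to\infty$ it has a Cheeger--Gromov limit, which is a cscK metric on $(M,J)$ in the class $[\omega_0]$.
\end{theo}

For $x=1/2$ the bound is $32\pi^2(6+25/11)$, as in \cite[Theorem 1.2]{CH}. The other values of $x$ are stated in the appendix of \cite{CH}. That paper also assumes that $\omega_0$ is $\mathbb Z_3$-invariant.

Several later papers bear on these results. The derivative estimates of \cite{CH} are global integral estimates. Streets \cite{St} localized them and added a blow-up argument, which gives scale invariant bounds in all dimensions; see also \cite{LWZ18}. Chen and He \cite{CH10} removed the $\mathbb Z_3$ symmetry and treated other toric Fano surfaces. Theirs is the shortest earlier route to Theorem \ref{T2} that we know. It uses Theorem \ref{T1}, the solution of the Yamabe problem, the description of toric bubbles by holomorphic spheres due to Chen, LeBrun and Weber \cite{CLW}, and a count of homology classes. Recently Li, Wang and Zheng dispensed with all symmetry. They exclude finite time singularities on surfaces under a Sobolev bound \cite{LWZa}, and they prove convergence under an energy bound and K-polystability \cite{LWZb}. Their arguments are much longer and start from Theorem \ref{T1}.

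The statements above are therefore known, and our contribution is the proof. It is simpler in four places.
\begin{enumerate}
\item The potential moves with speed $R$, so the Schwarz lemma compares any two time slices of a flow with bounded curvature. Linear Schauder theory for one scalar equation then bounds all derivatives. No evolution equation for the curvature, integral estimate or auxiliary blow-up is needed.
\item Curvature decay on the bubble follows by point picking, and scalar flatness follows from a differential inequality along one ray. This replaces the regularity theory of Chen and Weber \cite{CW} and the Hartogs argument at infinity.
\item A toric bubble carries a Morse function with one critical point. So it is $\mathbb R^4$, and then it is flat. Holomorphic spheres, intersection matrices and $\eta$-invariants do not appear.
\item The Sobolev bound comes from a linear eigenvalue problem in place of the Yamabe problem.
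\end{enumerate}
As in \cite{CH}, the coordinates at infinity are taken from the literature. We quote less, namely the purely Riemannian Theorem \ref{TV} of Tian and Viaclovsky, and we prove the curvature decay that it assumes. No lemma of \cite{CH}, \cite{CH10}, \cite{CLW} or \cite{CW} is used. The sources of the individual ideas are named where they occur.

Section 2 lists the facts that we quote. Section 3 contains the derivative estimates, and Section 4 proves Theorem \ref{T1}. Toric bubbles are excluded in Section 5, and Theorem \ref{T2} is proved in Section 6.

\section{Preliminary}
Manifolds are connected, and $n$ is the complex dimension. We write $\omega=\sqrt{-1}\,g_{j\bar k}dz^j\wedge d\bar z^k$ and $F=\log\det(g_{j\bar k})$. The Riemannian scalar curvature is given by
\begin{equation}\label{scal}
R=-2g^{j\bar k}F_{j\bar k},\qquad
F_{j\bar k}=g^{p\bar q}\p_p\p_{\bar q}g_{j\bar k}+(\p_{\bar k}g^{p\bar q})(\p_jg_{p\bar q}).
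\end{equation}
Another normalization of $R$ in the flow only changes the unit of time. A metric is \emph{extremal} if $\nabla^{1,0}R$ is holomorphic, that is, if $J\nabla R$ is a Killing field. For compact $M$, let $V$ be the volume and $\uR$ the mean of $R$; both depend only on the class. The flow has a unique short time solution \cite{CH08}, so it preserves symmetries. It satisfies \cite{Ca82}
\begin{equation}\label{mono}
\frac{d}{dt}\int_MR^2\,dg=-c\int_M|\bar\p\nabla^{1,0}R|^2\,dg
\end{equation}
with a numerical constant $c>0$.

\medskip\noindent{\bf Bounded geometry.}
For $n\ge2$ the Sobolev constant is the least $C_s$ with
\begin{equation}\label{sob}
\|f\|_{L^{2n/(n-1)}}\le C_s\big(\|\nabla f\|_{L^2}+V^{-1/2n}\|f\|_{L^2}\big)
\end{equation}
for all $f$. It is scale invariant. It gives $\kappa=\kappa(n,C_s)>0$ such that (see \cite[Lemma 2.2]{He})
\begin{equation}\label{vol}
\Vol B(y,s)\ge\kappa s^{2n}\qquad\text{for all $y$ and all } s\le V^{1/2n}.
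\end{equation}
The first assertion of Theorem \ref{T1} will use only \eqref{vol}, which makes sense for $n=1$ too.

A unit ball in a complete manifold has \emph{geometry bounded by $\Lambda$} if $|Rm|(y)\le\Lambda$ and $\Vol B(y,s)\ge s^{2n}/\Lambda$ for all its points $y$ and all $s\le1$. The injectivity radius near the center is then bounded below \cite{CGT}. On a ball of definite radius about the center there are harmonic coordinates in which $g$ is uniformly equivalent to the Euclidean metric and bounded in $C^{1,1/2}$ \cite{JK}. All constants depend only on $n$ and $\Lambda$.

\medskip\noindent{\bf Killing fields.}
The second derivative of a Killing field $X$ is a contraction of $X$ with the curvature:
\begin{equation}\label{kill}
\nabla^2X=Rm*X,\qquad |\nabla^2X|\le|Rm|\,|X|.
\end{equation}
Along geodesics this is a linear ODE for the $1$-jet $(X,\nabla X)$. Hence $X$ is determined by its $1$-jet at one point. Also, along a smoothly convergent sequence of pointed manifolds, Killing fields with bounded $1$-jets at the base points have a smoothly convergent subsequence.

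\medskip\noindent{\bf Four-manifolds.}
On a closed oriented Riemannian four-manifold, the Gauss--Bonnet and signature formulas give
\begin{equation}\label{GB}
\begin{split}
4\pi^2(2\chi+3\tau)&=\int\Big(2|W_+|^2+\frac{R^2}{24}-\frac{|Ric_0|^2}{2}\Big),\\
12\pi^2\tau&=\int\big(|W_+|^2-|W_-|^2\big).
\end{split}
\end{equation}
On a K\"ahler surface $|W_+|^2=R^2/24$ and $2\chi+3\tau=c_1^2$. By \eqref{mono} and \eqref{GB}, $\int|Rm|^2$ is bounded along any Calabi flow on a compact surface.

As in \cite{CH}, a complete four-manifold is \emph{ALE} if the complement of a compact set consists of finitely many ends of the following kind. Each is diffeomorphic to $\{y\in\mathbb R^4:|y|>L\}/\Gamma$, where $\Gamma\subset SO(4)$ is finite and acts freely, and $\p^k(g-\delta)=o(|y|^{-k})$ for all $k\ge0$. We write $r$ for the distance from a base point.

\begin{theo}[Tian--Viaclovsky {\cite[Theorem 1.1]{TV08}}]\label{TV}
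Let $N$ be a complete noncompact Riemannian four-manifold. Suppose that $\|f\|_{L^4}\le C\|\nabla f\|_{L^2}$ for compactly supported $f$, that $\int|Rm|^2<\infty$, and that $|\nabla^kRm|=o(r^{-2-k})$ for all $k\ge0$. Then $N$ is ALE.
\end{theo}

We also use a theorem of Kohn and Rossi \cite{KR}: if a compact connected complex surface has smooth strictly pseudoconvex boundary, then the boundary is connected.

\medskip\noindent{\bf Toric surfaces.}
A compact toric K\"ahler surface is simply connected. Its moment map $\mu$ has as image a convex polygon $P$, whose vertices correspond bijectively to the fixed points of $T^2$. We normalize $\mu$ so that $P$ is the same for all invariant metrics in the class. Two toric K\"ahler surfaces with the same polygon are biholomorphic by a map that matches their K\"ahler classes \cite{De,Ab}. Two invariant cscK metrics in one class differ by an automorphism \cite{Gu}.

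\section{Derivative estimates along the Calabi flow}
\begin{theo}\label{smooth}
Let $g(t)$, $-1\le t\le0$, be a Calabi flow on a compact manifold. Suppose that every unit ball of every $g(t)$ has geometry bounded by $\Lambda$. Then $|\nabla^kRm|\le C(n,k,\Lambda)$ at $t=0$, for every $k$.
\end{theo}

The estimate itself is contained in \cite{St}. Our proof is closer to \cite[Theorem 5.1]{CH08}, where bounds on the potential and the Ricci curvature give a $C^{3,\alpha}$ bound relative to a fixed background metric. The point here is to take a time slice as the background, so that the constants survive rescaling. In this section all bounds depend only on $n$, $\Lambda$ and the number of derivatives.

\begin{lemma}\label{schwarz}
Let $\omega$ and $\omega'=\omega+\ddb\varphi$ be K\"ahler metrics on a compact manifold. If $|\varphi|$ and both curvature tensors are bounded by $\Lambda$, then $C^{-1}\omega\le\omega'\le C\omega$.
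\end{lemma}
\begin{proof}
Put $e=\tr_\omega\omega'$ and $\Box=\tr_\omega\ddb$. The Chern--Lu inequality \cite{Lu} reads $\Box\log e\ge-A-Ae$ with $A=A(n,\Lambda)$. Since $\Box\varphi=e-n$,
\[
\Box\big(\log e+(A+1)\varphi\big)\ge e-A-n(A+1).
\]
So $e$ is bounded at a maximum of $\log e+(A+1)\varphi$, and hence everywhere. Now exchange $\omega$ and $\omega'$.
\end{proof}

The next lemma is standard; part (a) follows the method of Tian and Yau \cite{TY}. It rests on the fact that holomorphic functions are harmonic for every K\"ahler metric. Call a holomorphic chart centered at $x$ \emph{uniform} if its image is the unit ball of $\mathbb C^n$ and $C^{-1}\delta\le g\le C\delta$ in it.

\begin{lemma}\label{chart}
Suppose that the ball $B(x,1)$ in a complete K\"ahler manifold has geometry bounded by $\Lambda$.
\begin{enumerate}
\item[(a)] There is a uniform chart centered at $x$.
\item[(b)] In every uniform chart centered at $x$, the metric is bounded in $C^{1,1/2}$ on a ball of definite radius about $0$.
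\end{enumerate}
\end{lemma}
\begin{proof}
Take harmonic coordinates $w=(w^1,\dots,w^n)\in\mathbb C^n$ centered at $x$, in which $g$ and $J$ are standard at $x$. Since $\nabla J=0$, the tensor $J$ is bounded in $C^{1,1/2}$ along with $g$.

(a) Dilate $g$ and $w$ by a large fixed factor. Then on $\{|w|<2\}$ we have $|Rm|\le\epsilon$, and $g$ and $J$ are within $\epsilon$ of the standard structures in $C^{1,1/2}$. For small $\epsilon$ the function $|w|^2$ is strictly plurisubharmonic, and $\ddb|w|^2+Ric\ge\omega/2$. So $\{|w|<1\}$ is Stein, and H\"ormander's estimate \cite[VIII.6]{Dem} with weight $|w|^2$ gives functions $v^j$ on it with
\[
\bar\p v^j=\bar\p w^j,\qquad \|v^j\|_{L^2}\le C\|\bar\p w^j\|_{L^2}\le C\epsilon .
\]
The functions $z^j=w^j-v^j$ are holomorphic. Thus $v^j$ is harmonic, and its $C^1$ norm on $\{|w|\le1/2\}$ is at most $C\epsilon$. For small $\epsilon$, a translate and dilate of $z$ restricts to a uniform chart.

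(b) The coordinates $z^j$ of a uniform chart are bounded harmonic functions on a metric ball of definite radius. By Schauder estimates they are bounded in $C^{2,1/2}$ as functions of $w$. The inverse of the Jacobian matrix is bounded, so $w$ is bounded in $C^{2,1/2}$ as a function of $z$. The bound on $g$ therefore passes from $w$ to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
We have $\omega(t)=\omega(0)+\ddb\varphi(t)$, where $\varphi(t)=\int_0^tR\,ds$ is bounded. By Lemma \ref{schwarz}, a uniform chart for $g(0)$, centered at any given point, is uniform for every $g(t)$. By Lemma \ref{chart} the metrics $g(t)$ are bounded in $C^{1,1/2}$ on one coordinate ball. We shrink this ball by a definite factor at each step below.

Write $\omega(0)=d\beta$ with $\beta$ real and bounded, and solve $\bar\p v=\beta^{0,1}$ with $v$ bounded in $L^2$. Then $u=2\operatorname{Im}v+\varphi$ satisfies $u_{j\bar k}=g_{j\bar k}(t)$ and $\p_tu=R$. The Euclidean Laplacian of $u(t)$ is bounded in $C^{1,1/2}$, so $u(t)$ is bounded in $C^{3,1/2}$. Since $|u(t)-u(s)|\le C|t-s|$, interpolation gives
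\[
\|u(t)-u(s)\|_{C^3}\le C|t-s|^{1/7}.
\]
Thus $g$ and its first spatial derivatives are uniformly H\"older continuous in space and time. By \eqref{scal},
\[
\p_tu+2g^{j\bar k}g^{p\bar q}u_{j\bar kp\bar q}=-2g^{j\bar k}(\p_{\bar k}g^{p\bar q})(\p_jg_{p\bar q}).
\]
Regard this as a linear, uniformly parabolic equation for $u$. Its coefficients and right side are bounded in a H\"older norm. The interior Schauder estimate \cite{Fr} gives a H\"older bound for the fourth spatial derivatives of $u$ on a smaller cylinder ending at $t=0$. The coefficients and the right side involve at most three derivatives of $u$. So we may differentiate the equation in space and repeat, gaining one derivative each time.
\end{proof}

\begin{cor}\label{limit}
Let $g(t)$, $0\le t<T$, be a Calabi flow on a compact manifold with bounded Sobolev constants. Suppose that $t_i\to T$, $Q_i\ge1$, $Q_i^2t_i\to\infty$, and $|Rm|\le CQ_i$ on $M\times[0,t_i]$. Then, for any base points, a subsequence of $g_i(t)=Q_i\,g(t_i+t/Q_i^2)$ converges locally smoothly to a complete Calabi flow on $(-\infty,0]$. If $n=2$, every time slice of the limit is extremal.
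\end{cor}
\begin{proof}
Each $g_i$ is a Calabi flow. By \eqref{vol} and Theorem \ref{smooth}, on any bounded time interval and for large $i$, the injectivity radius is bounded below and all $\nabla^kRm$ are bounded. By the Cheeger--Gromov theorem a subsequence of $g_i(0)$ converges, and so do the complex structures, because they are parallel. All covariant derivatives of $\p_t\omega_i=\ddb R$ are bounded. So by the Arzel\`a--Ascoli theorem the flows converge under the same embeddings, as in \cite{Ha}.

Let $n=2$ and $\mathcal C(t)=\int R^2\,dg(t)$. This integral is scale invariant. So \eqref{mono} gives, for each $a>0$,
\[
c\int_{-a}^0\int_M|\bar\p\nabla^{1,0}R|^2\,dg_i\,dt=\mathcal C(t_i-a/Q_i^2)-\mathcal C(t_i).
\]
Both times on the right tend to $T$, and $\mathcal C$ is nonincreasing and nonnegative. Hence the right side tends to $0$, and the limit is extremal. (This last step is the argument of \cite{CH}.)
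\end{proof}

\section{Singularities along the Calabi flow}
We need two lemmas on extremal metrics.

\begin{lemma}\label{ell}
If $g$ is extremal and $B(x,1)$ has geometry bounded by $\Lambda$, then $|\nabla^kRm|\le C(n,k,\Lambda)$ on a ball of radius $c(n,k,\Lambda)>0$ about $x$.
\end{lemma}
\begin{proof}
Work in a uniform chart, on shrinking balls. The functions
\[
Z^j=g^{j\bar k}\p_{\bar k}R=\p_{\bar k}(g^{j\bar k}R)-R\,\p_{\bar k}g^{j\bar k}
\]
are holomorphic, so they equal their convolutions with a fixed radial mollifier. Since $R$, $g^{-1}$ and $\p g$ are bounded, the $Z^j$ are bounded with all their derivatives. Suppose that $g$ is bounded in $C^{m,1/2}$, as it is for $m=1$. Then so is $R$, because $\p_{\bar k}R=g_{j\bar k}Z^j$. By Schauder estimates, the first equation in \eqref{scal} bounds $F$ in $C^{m+2,1/2}$. The second then bounds $g$ in $C^{m+1,1/2}$.
\end{proof}

The two devices in the next proof are familiar. Point picking was used for critical metrics by Carron \cite{Car}, and \eqref{kill} is the usual tool for showing that a decaying Killing field vanishes.

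\begin{lemma}\label{decay}
Let $N$ be a complete noncompact extremal K\"ahler surface with $\int|Rm|^2<\infty$, and with $\Vol B(y,s)\ge\kappa s^4$ for all $y$ and $s$. Then $|\nabla^kRm|=o(r^{-2-k})$ for all $k\ge0$, and $R\equiv0$.
\end{lemma}
\begin{proof}
Fix $0<\theta<1$. Suppose that $a^2|Rm|(y)\ge\theta$, where $a=r(y)/2$. Put $s=a-d(y,\cdot)$, and let $z$ maximize $s^2|Rm|$ on the closure of $B(y,a)$. Rescale so that $|Rm|(z)=\theta/4$. Then $s(z)\ge2$. On $B(z,1)$ we have $s\ge s(z)/2$, and hence $|Rm|\le\theta$. Lemma \ref{ell} bounds $|\nabla Rm|$ near $z$, so $|Rm|\ge\theta/8$ on a ball of definite radius. By scale invariance,
\[
\int_{B(y,a)}|Rm|^2\ge\epsilon(\theta,\kappa)>0 .
\]
This is impossible when $r(y)$ is large. Hence $|Rm|=o(r^{-2})$. Now rescale $B(y,r(y)/2)$ to unit size and let $r(y)\to\infty$. Near the center the curvature tends to $0$, and its derivatives are bounded by Lemma \ref{ell}. By interpolation they tend to $0$ as well. This proves the decay.

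Consider the Killing field $X=J\nabla R$. Along a ray from the base point put $f=|X|+r|\nabla X|$. This function is locally Lipschitz, and $f=o(r^{-3})$. By \eqref{kill}, for almost every large $r$,
\[
f'\ge-|\nabla X|+|\nabla X|-r|Rm|\,|X|\ge-f/r .
\]
So $rf$ is nonnegative, eventually nondecreasing, and tends to $0$. It therefore vanishes for large $r$. The $1$-jet of $X$ is then zero at some point, so $X\equiv0$. Thus $R$ is constant, and by the decay it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $(x_i,t_i)$ with
\[
Q_i=|Rm|(x_i,t_i)=\max_{M\times[0,t_i]}|Rm|\to\infty .
\]
Then $t_i\to T$, and Corollary \ref{limit} gives the limit flow.

Let $n=2$. The rescaled volumes tend to infinity. So each slice of the limit satisfies \eqref{vol} at all scales, and is noncompact. For the same reason it satisfies $\|f\|_{L^4}\le C\|\nabla f\|_{L^2}$ for compactly supported $f$. It has $\int|Rm|^2<\infty$, because this integral is scale invariant and bounded along the flow. It is extremal by Corollary \ref{limit}. By Lemma \ref{decay} every slice is scalar flat, so $\p_t\omega_\infty=0$. By the same lemma and Theorem \ref{TV}, the limit is ALE.
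\end{proof}

\begin{rem}
A scalar flat K\"ahler surface is anti-self-dual, so the order of the ALE coordinates can be raised to any number below $2$ \cite[Theorem 1.3]{TV05}. We do not need this.
\end{rem}

\section{Toric scalar flat ALE K\"ahler surfaces}
\begin{theo}\label{nobubble}
A $T^2$-invariant Calabi flow on a compact toric surface has bounded curvature if it has bounded Sobolev constants.
\end{theo}

This statement is anticipated in a remark of \cite{CH10}. We borrow from \cite{CLW} the idea of passing the Killing fields and their Hamiltonians to the bubble, and the Mayer--Vietoris argument. We borrow from \cite{CH10} the observation that a positive quantity fixed by the K\"ahler class becomes infinite after rescaling.

Suppose that the theorem fails. Let $(N,g,J)$ be the maximal bubble of Theorem \ref{T1}, the limit of $(M,g_i,x_i)$ with $g_i=Q_i\,g(t_i)$. It has $|Rm|=1$ at the base point. We identify compact subsets of $N$ with their images in $M$, and we pass to subsequences freely.

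\begin{lemma}\label{core}
The isometry group $G$ of $N$ is compact. It preserves a smooth compact domain $K$ which is a deformation retract of $N$. Moreover $N$ has one end, and $\chi(K)>0$.
\end{lemma}
\begin{proof}
The group $G$ preserves the nonempty compact set $\{|Rm|=1\}$, so it is compact. Let $f$ be a smooth function equal to $|y|^2$ far out on each end, and let $\psi$ be its average over $G$. At infinity $\nabla^2f=2g+o(1)$, and hence $\nabla^2\psi=2g+o(1)$. Integrating along minimal geodesics from the base point gives $|\nabla(\psi-f)|=o(r)$. So $\p\psi/\p|y|=(2+o(1))|y|$. For large $c$, the invariant set $K=\{\psi\le c\}$ is therefore compact and bounded by one radial graph in each end. It is a deformation retract of $N$.

Near $\p K$ the function $\psi$ is strictly convex, hence strictly plurisubharmonic. By the Kohn--Rossi theorem $\p K$ is a single $S^3/\Gamma$. With real coefficients $H^1(M)=H^1(\p K)=0$, so the Mayer--Vietoris sequence for $K\subset M$ gives $H^1(K)=0$. As $\p K$ is connected, $H_3(K)\cong H^1(K,\p K)=0$. Thus $\chi(K)=1+b_2(K)$.
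\end{proof}

\begin{lemma}\label{fixed}
Some fixed point $p\in M$ of $T^2$, viewed in $(M,g_i)$, converges to a point $q\in N$.
\end{lemma}
\begin{proof}
For each $i$ choose a basis of the Lie algebra of $T^2$ whose $1$-jets at $x_i$ are orthonormal for $g_i$. By \eqref{kill} these bases converge. The limits span a two-dimensional space $\mathfrak a$ of commuting holomorphic Killing fields on $N$. The closure of $\exp\mathfrak a$ in $G$ is a torus. Its fixed set in $K$ has Euler characteristic $\chi(K)\ne0$, so it contains a point $q$.

The map $X\mapsto\nabla X(q)$ embeds $\mathfrak a$ as a commutative subalgebra of $\mathfrak u(2)$. Such a subalgebra of dimension two contains the center. So some $X\in\mathfrak a$ has a nondegenerate zero at $q$. The fields on $M$ that converge to $X$ then have isolated zeros converging to $q$. The connected group $T^2$ preserves these fields, so it fixes their isolated zeros. It has only finitely many fixed points, so one of them occurs infinitely often.
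\end{proof}

\begin{lemma}\label{R4}
$N$ is diffeomorphic to $\mathbb R^4$.
\end{lemma}
\begin{proof}
Take the circle in $T^2$ that acts on $T_pM$ by $e^{\sqrt{-1}s}$, $0\le s\le2\pi$. Let $h_i$ be its Hamiltonian for $g_i$, with $h_i(p)=0$ and $\nabla^2h_i(p)=g_i$. Then $h_i=Q_i\,\ell\circ\mu_i$. Here $\mu_i$ is the moment map of $g(t_i)$, and $\ell$ is a fixed affine function which is positive on $P$ except at the vertex $\mu_i(p)$. Each component of the critical set of $h_i$ is a fixed point of $T^2$ or a sphere over an edge of $P$. So the critical values are values of $Q_i\ell$ at vertices, and for a fixed $b>0$,
\begin{equation}\label{crit}
h_i\ge bQ_i\quad\text{at every critical point other than }p .
\end{equation}
By \eqref{kill} the Killing fields $J\nabla h_i$ converge. So $h_i$ converges locally smoothly to a function $h\ge0$ on $N$, with $h(q)=0$ and $\nabla^2h(q)=g$.

We claim that there is $\epsilon>0$ with
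\begin{equation}\label{PS}
2\pi|\nabla h|(y)\ge\min\{\epsilon,\ d(q,y)\}\qquad\text{for all }y\in N.
\end{equation}
In $(M,g_i)$ the orbit $\gamma$ of $y$ under the circle has length $L_i=2\pi|\nabla h_i|(y)$, so it stays within $L_i/2$ of $y$. The invariant function $\int_0^{2\pi}d(\cdot,\gamma(s))^2ds$ therefore has all its minimum points within $L_i$ of $y$. The metrics $g_i$ have uniformly bounded geometry. So there is $\epsilon>0$ such that, if $L_i<\epsilon$, this function is strictly convex on the convex ball $B(y,\epsilon)$. Its minimum point is then unique, hence fixed by the circle, hence critical for $h_i$. The functions $h_i$ are uniformly bounded on $B(y,\epsilon)$. By \eqref{crit}, this critical point is $p$ for large $i$. Thus $d(p,y)\le L_i$ whenever $L_i<\epsilon$ and $i$ is large, and \eqref{PS} follows.

For small $a>0$, the component $B$ of $\{h\le a\}$ containing $q$ is a closed ball, by the Morse lemma. By \eqref{PS} the field $\nabla h/|\nabla h|^2$ is bounded outside $B$, so its trajectories exist as long as they stay there. Along them $h$ increases at unit rate. Since $h\ge0$, every backward trajectory reaches $\p B$. A forward trajectory from $\p B$ never returns to $B$. Hence $N=B\cup(\p B\times[0,\infty))\cong\mathbb R^4$.
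\end{proof}

\begin{proof}[Proof of Theorem \ref{nobubble}]
Since $\mathbb R^4$ is simply connected at infinity, $\Gamma$ is trivial. We close up the end in a torus, as Lohkamp \cite{Lo} does for the positive mass theorem. Fix a cutoff function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $L$, replace $g$ on the end by $\delta+\zeta(|y|/L)(g-\delta)$. On $\{L\le|y|\le2L\}$ the new metric has curvature $o(L^{-2})$, so there $\int|Rm|^2\to0$ as $L\to\infty$.

Discard the exterior of the cube $[-3L,3L]^4$ and identify opposite faces. The result is a four-torus in which a ball has been replaced by the contractible manifold $K$. So it has $\chi=\tau=0$. Apply \eqref{GB} and let $L\to\infty$. Since $R=0$ and $W_+=0$ on $N$, we get
\[
\int_N|Ric_0|^2=\int_N|W_-|^2=0 .
\]
So $N$ is flat. This contradicts $|Rm|=1$ at the base point.
\end{proof}

\section{Proof of Theorem \ref{T2}}
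It remains to bound the Sobolev constant and to identify the limit. The idea of applying \eqref{GB} to a conformal metric is due to Tian; see \cite[Section 5]{CLW}. The term $R-\uR$ is handled in $L^2$, as in \cite{CH}. Those papers use a Yamabe minimizer. We use a weighted eigenfunction, as suggested by the known description of the Yamabe constant as an infimum of first eigenvalues (see \cite{AH}).

\begin{lemma}\label{sobolev}
Let $(M,g)$ be a compact K\"ahler surface with $\uR>0$. Suppose that $96\pi^2c_1^2-2\int R^2dg=A^2$ with $A>0$. Then for all smooth $f$,
\[
\big(A-\|R-\uR\|_{L^2}\big)\|f\|_{L^4}^2\le\int_M\big(6|\nabla f|^2+\uR f^2\big)\,dg .
\]
\end{lemma}
\begin{proof}
Approximating $|f|$ by $\sqrt{f^2+\epsilon}$ and scaling, we may assume that $f>0$ and $\|f\|_{L^4}=1$. Let $\lambda>0$ be the first eigenvalue, and $u>0$ a first eigenfunction, of
\[
-6\Delta u+\uR u=\lambda f^2u .
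\]
Testing the Rayleigh quotient with $f$ gives $\lambda\le\int(6|\nabla f|^2+\uR f^2)\,dg$. The scalar curvature $\hat R$ of $\hat g=u^2g$ satisfies
\[
\hat Ru^2=u^{-1}(-6\Delta u+Ru)=\lambda f^2+R-\uR .
\]
The integral $\int|W_+|^2$ is conformally invariant and equals $\int R^2dg/24$. So the first formula in \eqref{GB}, applied to $\hat g$, gives $A^2\le\int\hat R^2d\hat g$. That is,
\[
A\le\|\lambda f^2+R-\uR\|_{L^2}\le\lambda+\|R-\uR\|_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $c_1^2=6$, $c_1\cdot[\omega_0]=9-3x>0$ and $[\omega_0]^2=9-3x^2$. So $\uR>0$ and
\[
\uR^2V=32\pi^2\frac{(c_1\cdot[\omega_0])^2}{[\omega_0]^2}=96\pi^2\frac{(3-x)^2}{3-x^2}.
\]
Since $\|R-\uR\|_{L^2}^2=\int R^2dg-\uR^2V$, condition \eqref{energy} says exactly that $A>\|R-\uR\|_{L^2}$ at $t=0$. By \eqref{mono} the difference does not decrease. Lemma \ref{sobolev} then bounds the Sobolev constants on the maximal interval $[0,T)$, and Theorem \ref{nobubble} bounds the curvature. Theorem \ref{smooth}, after a fixed rescaling, bounds all derivatives of the curvature away from $t=0$. If $T$ were finite, $g(t)$ would converge smoothly to a K\"ahler metric as $t\to T$, and the flow would continue. So $T=\infty$.

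Let $t_i\to\infty$. The diameters are bounded, by \eqref{vol} and because $V$ is fixed. By Corollary \ref{limit} with $Q_i=1$, a subsequence of $(M,g(t_i),J)$ converges to a compact extremal surface. At a fixed point of $T^2$, the $1$-jets of the two generators have norms determined by the weights. So the generators converge, and with them the moment maps. The limit action of $T^2$ is holomorphic and isometric, and it has moment polygon $P$. It is effective, because the weights at the limiting fixed point are unchanged. The limit is therefore isomorphic to $(M,J)$ with an invariant extremal metric in $[\omega_0]$.

The holomorphic vector fields on $M$ form the complexified Lie algebra of $T^2$. The cyclic permutation of the coordinates of $\mathbb{CP}^2$ acts on this space with eigenvalues $e^{\pm2\pi\sqrt{-1}/3}$. It preserves $[\omega_0]$, and hence the Futaki character of this class. So the character vanishes, and every extremal metric in the class is cscK \cite{Ca85}. By the uniqueness of invariant cscK metrics, all subsequential limits are isomorphic. Hence the whole flow converges in the Cheeger--Gromov sense.
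\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ab} M. Abreu, \emph{K\"ahler geometry of toric manifolds in symplectic coordinates}, Fields Inst. Commun. 35 (2003), 1--24.
\bibitem{AH} B. Ammann, E. Humbert, \emph{The second Yamabe invariant}, J. Funct. Anal. 235 (2006), 377--412.
\bibitem{Ca82} E. Calabi, \emph{Extremal K\"ahler metrics}, Ann. of Math. Stud. 102 (1982), 259--290.
\bibitem{Ca85} E. Calabi, \emph{Extremal K\"ahler metrics II}, in Differential Geometry and Complex Analysis, Springer, 1985, 95--114.
\bibitem{Car} G. Carron, \emph{Some old and new results about rigidity of critical metric}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 1091--1113.
\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.
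\bibitem{CH08} X. X. Chen, W. Y. He, \emph{On the Calabi flow}, Amer. J. Math. 130 (2008), 539--570; arXiv:math/0603523.
\bibitem{CH} X. X. Chen, W. Y. He, \emph{The Calabi flow on K\"ahler surfaces with bounded Sobolev constant (I)}, Math. Ann. 354 (2012), 227--261; arXiv:0710.5159.
\bibitem{CH10} X. X. Chen, W. Y. He, \emph{The Calabi flow on toric Fano surfaces}, Math. Res. Lett. 17 (2010), 231--241; arXiv:0807.3984.
\bibitem{CLW} X. X. Chen, C. LeBrun, B. Weber, \emph{On conformally K\"ahler, Einstein manifolds}, J. Amer. Math. Soc. 21 (2008), 1137--1168.
\bibitem{CW} X. X. Chen, B. Weber, \emph{Moduli spaces of critical Riemannian metrics with $L^{n/2}$ norm curvature bounds}, Adv. Math. 226 (2011), 1307--1330.
\bibitem{Chr} P. Chru\'sciel, \emph{Semi-global existence and convergence of solutions of the Robinson--Trautman (2-dimensional Calabi) equation}, Comm. Math. Phys. 137 (1991), 289--313.
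\bibitem{De} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988), 315--339.
\bibitem{Dem} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, Institut Fourier, 2012.
\bibitem{Fr} A. Friedman, \emph{Interior estimates for parabolic systems of partial differential equations}, J. Math. Mech. 7 (1958), 393--417.
\bibitem{Gu} D. Guan, \emph{On modified Mabuchi functional and Mabuchi moduli space of K\"ahler metrics on toric bundles}, Math. Res. Lett. 6 (1999), 547--555.
\bibitem{Ha} R. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.
\bibitem{He} E. Hebey, \emph{Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}, Courant Lecture Notes 5, 1999.
\bibitem{JK} J. Jost, H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982), 27--77.
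\bibitem{KR} J. J. Kohn, H. Rossi, \emph{On the extension of holomorphic functions from the boundary of a complex manifold}, Ann. of Math. 81 (1965), 451--472.
\bibitem{LWZ18} H. Li, B. Wang, K. Zheng, \emph{Regularity scales and convergence of the Calabi flow}, arXiv:1501.01851.
\bibitem{LWZa} H. Li, B. Wang, K. Zheng, \emph{Long-time existence of the Calabi flow on K\"ahler surfaces with bounded Sobolev constants}, arXiv:2610.05217.
\bibitem{LWZb} H. Li, B. Wang, K. Zheng, \emph{Calabi flow in the controlled K\"ahler cone}, arXiv:2611.19934.
\bibitem{Lo} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. 313 (1999), 385--407.
\bibitem{Lu} Y.-C. Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. 2 (1968), 299--312.
\bibitem{St} J. Streets, \emph{The long time behavior of fourth order curvature flows}, Calc. Var. Partial Differential Equations 46 (2013), 39--54.
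\bibitem{TV05} G. Tian, J. Viaclovsky, \emph{Bach-flat asymptotically locally Euclidean metrics}, Invent. Math. 160 (2005), 357--415.
\bibitem{TV08} G. Tian, J. Viaclovsky, \emph{Volume growth, curvature decay, and critical metrics}, Comment. Math. Helv. 83 (2008), 889--911; arXiv:math/0612491.
\bibitem{TY} G. Tian, S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature I}, J. Amer. Math. Soc. 3 (1990), 579--609.
\end{thebibliography}
\end{document}
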